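\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\newtheorem{example}[theorem]{\indent\sc Example}

\begin{document}

\title{Ray class invariants by modular inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jung, Koo and Shin showed that the ray class field modulo $N$ of an
imaginary quadratic field $K$ of discriminant at most $-7$ is
generated over $K$ by a single value of a Siegel function. We give a
short proof which treats all $N\geq2$ at once and leaves no case to
numerical verification. It rests on one lower bound for Siegel
functions, obtained from the triangle inequality and the inversion
$\tau\mapsto-1/\tau$. The method also covers the discriminants $-3$
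and $-4$.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an imaginary quadratic field $K$ of discriminant $d_K$ and an
integer $N\geq2$. Put $\theta=\sqrt{d_K}/2$ or
$\theta=(-1+\sqrt{d_K})/2$ according as $d_K$ is even or odd, so that
$\theta$ lies in the upper half plane $\mathfrak{H}$ and
$\mathcal{O}_K=[\theta,1]=\mathbb{Z}\theta+\mathbb{Z}$. Classical
complex multiplication produces the ray class field $K_{(N)}$ modulo
$N$ from two numbers, namely $j(\theta)$ and a value of the Weber
function (\cite[Chapter 10]{Lang}). Ramachandra
(\cite[Theorem 10]{Ramachandra}) gave a single generator in the form
of a long product, and Schertz (\cite[p.386]{Schertz}) conjectured
that one value of a Siegel function is enough.
\par
The \textit{Siegel function} of index
$(r_1,r_2)\in\mathbb{Q}^2\setminus\mathbb{Z}^2$ is
\begin{equation}\label{product}
g_{(r_1,r_2)}(\tau)=-q^{(r_1^2-r_1+1/6)/2}e^{\pi ir_2(r_1-1)}(1-w)
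\prod_{m=1}^\infty(1-q^mw)(1-q^mw^{-1}),
\end{equation}
where $\tau\in\mathfrak{H}$, $q^x=e^{2\pi ix\tau}$ and
$w=e^{2\pi i(r_1\tau+r_2)}$. The value in question is
$g_{(0,1/N)}^{12N}(\theta)$.
\par
Two methods have been applied to it. The first uses ray class
characters and the Kronecker limit formula; see Schertz
(\cite[Theorems 3 and 4]{Schertz}) and Koo-Yoon
(\cite[Theorem 4.6]{K-Y}). It allows moduli which are not rational
integers, but imposes conditions on their prime factors. For instance,
the theorem of Koo-Yoon does not apply when $N\equiv2\pmod4$ and $2$
splits in $K$. The second method is due to Jung-Koo-Shin
(\cite{J-K-S1}, \cite{J-K-S2}), who showed for $d_K\leq-7$ that the
value is smaller in absolute value than all its other conjugates over
$K$. They list the conjugates by the Gee-Stevenhagen form of Shimura's
reciprocity law and prove three comparison lemmas from six auxiliary
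inequalities. This settles $N\geq21$ (\cite[Theorem 3.5]{J-K-S2}).
Smaller $N$ are treated in \cite[Remark 3.6]{J-K-S2}, by a change of
constants and a numerical check of finitely many pairs $(N,d_K)$.
\par
We keep the strategy of Jung-Koo-Shin, including their reduction of
$\tau$ to the fundamental domain, their division into three cases and
their use of the triangle inequality in (\ref{product}). The new step
comes right after the triangle inequality. Instead of estimating the
resulting real product, we recognize it as a Siegel function on the
imaginary axis and invert the variable (Lemma \ref{lower}). This
brings out a factor $\sin(\pi r_1)$, which absorbs the factor
$\sin(\pi/N)$ of $g_{(0,1/N)}(\theta)$. Thus $N$ drops out of the
comparison, and one rough estimate of one infinite product serves for
all $N$ and $K$ (Lemma \ref{smallest}). The outcome is the theorem of
Jung-Koo-Shin for every $N\geq2$ (Theorem \ref{main}), together with
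the two fields they exclude (Remark \ref{twofields}). The conjugates
are read off from the classical reciprocity law for ideals, so that
ideles and form class groups are not needed.

\section{Siegel functions}

We first recall two standard transformation laws and then derive the
lower bound on which the paper depends. Let
$\eta(\tau)=q^{1/24}\prod_{m\geq1}(1-q^m)$ be the Dedekind eta
function.

\begin{proposition}\label{transformation}
\begin{itemize}
\item[(i)] For $v\in(1/N)\mathbb{Z}^2\setminus\mathbb{Z}^2$ the
function $g_v^{12N}$ is holomorphic and nowhere zero on
$\mathfrak{H}$, depends only on $v$ modulo $\mathbb{Z}^2$, and
satisfies $g_v^{12N}(\gamma\tau)=g_{v\gamma}^{12N}(\tau)$ for all
$\gamma\in\mathrm{SL}_2(\mathbb{Z})$.
\item[(ii)] For $t>0$ we have $\eta(i/t)^2=t\,\eta(it)^2$.
\end{itemize}
\end{proposition}
\begin{proof}
See \cite[Chapter 2, \S1]{K-L} for (i) and \cite[Chapter 18]{Lang} for
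(ii).
\end{proof}

When the first index is zero, (\ref{product}) reads
\begin{equation}\label{sine}
g_{(0,x)}(\tau)=2i\sin(\pi x)\,q^{1/12}
\prod_{m=1}^\infty(1-q^me^{2\pi ix})(1-q^me^{-2\pi ix}).
\end{equation}

\begin{lemma}\label{lower}
Let $(r_1,r_2)\in\mathbb{Q}^2\setminus\mathbb{Z}^2$,
$\tau\in\mathfrak{H}$ and $t=\mathrm{Im}(\tau)$. Then
\begin{equation*}
|g_{(r_1,r_2)}(\tau)|\geq2\eta(it)^2\cdot
\begin{cases}
|\sin(\pi r_2)|&\text{if }r_1\in\mathbb{Z},\\
t\,|\sin(\pi r_1)|&\text{if }r_1\notin\mathbb{Z}.
\end{cases}
\end{equation*}
\end{lemma}
\begin{proof}
Proposition \ref{transformation}(i) lets us take $0\leq r_1<1$. If
$r_1=0$, apply $|1-u|\geq1-|u|$ to each factor of the product in
(\ref{sine}).
\par
If $0<r_1<1$, the numbers $w$ and $q^mw^{\pm1}$ in (\ref{product})
have absolute value less than $1$. Replacing $(r_2,\tau)$ by $(0,it)$
replaces each of them by its absolute value, and does not change the
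absolute value of the factors in front. Hence
\begin{equation}\label{inversion}
|g_{(r_1,r_2)}(\tau)|\geq|g_{(r_1,0)}(it)|=|g_{(0,r_1)}(i/t)|,
\end{equation}
where the equality is Proposition \ref{transformation}(i) for
$v=(0,r_1)$ and
$\gamma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
By the case already proved, the right side is at least
$2\eta(i/t)^2\sin(\pi r_1)=2t\,\eta(it)^2\sin(\pi r_1)$.
\end{proof}

\section{The reciprocity law}

We now express the conjugates of $g_{(0,1/N)}^{12N}(\theta)$ as values
of Siegel functions. Let $\mathrm{Cl}(N)$ be the ray class group of
$K$ modulo $N$, let $C_0$ be its identity, and let
$\sigma:\mathrm{Cl}(N)\rightarrow\mathrm{Gal}(K_{(N)}/K)$ be the Artin
isomorphism. Given $C\in\mathrm{Cl}(N)$, choose an integral ideal
$\mathfrak{c}\in C$ and write
\begin{equation*}
N\mathfrak{c}^{-1}=[\omega_1,\omega_2],\qquad
\omega_1/\omega_2\in\mathfrak{H},\qquad 1=r_1\omega_1+r_2\omega_2.
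\end{equation*}
Here $(r_1,r_2)\in(1/N)\mathbb{Z}^2\setminus\mathbb{Z}^2$, because
$\mathfrak{c}$ is integral and prime to $N$. The
\textit{Siegel-Ramachandra invariant} of $C$ is
\begin{equation*}
g(C)=g_{(r_1,r_2)}^{12N}(\omega_1/\omega_2).
\end{equation*}
In particular, $g(C_0)=g_{(0,1/N)}^{12N}(\theta)$.

\begin{proposition}\label{reciprocity}
The number $g(C)$ depends only on $C$ and lies in $K_{(N)}$. Moreover,
$g(C_0)^{\sigma(C)}=g(C)$.
\end{proposition}
\begin{proof}
See \cite[Chapter 11, \S1, Theorem 1.1]{K-L}.
\end{proof}

\begin{lemma}\label{reduction}
For each $C\in\mathrm{Cl}(N)$ there are $\tau\in\mathfrak{H}$, an
integer $a\geq1$ and $(r,s)\in\mathbb{Z}^2\setminus N\mathbb{Z}^2$
such that
\begin{equation*}
g(C)=g_{(r/N,s/N)}^{12N}(\tau)\quad\text{and}\quad
\mathrm{Im}(\tau)=\mathrm{Im}(\theta)/a\geq\sqrt3/2.
\end{equation*}
If $a=1$ and $(r,s)\equiv(0,\pm1)\pmod N$, then $C=C_0$.
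\end{lemma}
\begin{proof}
Choose the basis above so that $\tau=\omega_1/\omega_2$ lies in the
standard fundamental domain of $\mathrm{SL}_2(\mathbb{Z})$, and put
$(r,s)=(Nr_1,Nr_2)$. Then $\mathrm{Im}(\tau)\geq\sqrt3/2$. Since
$N/\omega_2=r\tau+s$, we have
\begin{equation*}
[\tau,1]=(r\tau+s)\mathfrak{c}^{-1}.
\end{equation*}
This fractional ideal contains $1$, so it contains
$\mathcal{O}_K=[\theta,1]$ with some finite index $a$. Comparing
covolumes gives $\mathrm{Im}(\theta)=a\,\mathrm{Im}(\tau)$. If $a=1$,
then $\tau\in\mathcal{O}_K$ and
$\mathfrak{c}=(r\tau+s)\mathcal{O}_K$, which gives the last assertion.
\end{proof}

\section{Ray class invariants}

It remains to compare $g(C_0)$ with its conjugates. For an integer $k$
put $\lambda(k)=|\sin(\pi k/N)|/\sin(\pi/N)$. As the sine increases on
$[0,\pi/2]$, we have
\begin{equation}\label{lambda}
\begin{aligned}
&\lambda(k)\geq1&&\text{if }k\not\equiv0\pmod N,\\
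&\lambda(k)\geq\lambda(2)=2\cos(\pi/N)\geq\sqrt2
&&\text{if }k\not\equiv0,\pm1\pmod N,
\end{aligned}
\end{equation}
the second case being possible only for $N\geq4$.

\begin{lemma}\label{smallest}
If $d_K\leq-7$ and $C\neq C_0$, then $|g(C)|>|g(C_0)|$.
\end{lemma}
\begin{proof}
Take $\tau,a,r,s$ from Lemma \ref{reduction} and put
$t=\mathrm{Im}(\tau)$, so that $\mathrm{Im}(\theta)=at$. Let
$\kappa=\lambda(s)$ if $N\mid r$, and $\kappa=t\lambda(r)$ otherwise.
Bounding the numerator by Lemma \ref{lower}, and the denominator by
(\ref{sine}) and $|1-u|\leq1+|u|$, we get
\begin{equation*}
\bigg|\frac{g(C)}{g(C_0)}\bigg|^{1/(12N)}
=\frac{|g_{(r/N,s/N)}(\tau)|}{|g_{(0,1/N)}(\theta)|}
\geq\kappa\,e^{\pi(a-1)t/6}\prod_{m=1}^\infty
\bigg(\frac{1-e^{-2\pi mt}}{1+e^{-2\pi mat}}\bigg)^2.
\end{equation*}
Since $e^{2\pi t}\geq e^{\pi\sqrt3}>100$ and $1/(1+x)\geq1-x$ for
$x\geq0$, the infinite product is at least
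\begin{equation*}
\prod_{m=1}^\infty(1-100^{-m})^4\geq1-4\sum_{m=1}^\infty100^{-m}
=\frac{95}{99}>\frac56.
\end{equation*}
It is therefore enough to show that
$\kappa\,e^{\pi(a-1)t/6}\geq6/5$, and for this we use (\ref{lambda}).
\begin{itemize}
\item[] Case 1 : $a\geq2$. Both $\kappa$ and $t$ are at least
$\sqrt3/2$, so
\begin{equation*}
\kappa\,e^{\pi(a-1)t/6}\geq\kappa\Big(1+\frac{\pi t}{6}\Big)
\geq\frac{\sqrt3}{2}+\frac{\pi}{8}>\frac65.
\end{equation*}
\item[] Case 2 : $a=1$ and $N\nmid r$. Then
$\kappa\geq t=\sqrt{|d_K|}/2\geq\sqrt7/2>6/5$.
\item[] Case 3 : $a=1$ and $N\mid r$. Then
$s\not\equiv0,\pm1\pmod N$ by Lemma \ref{reduction}, so
$\kappa\geq\sqrt2>6/5$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{main}
Let $d_K\leq-7$ and $N\geq2$. For every nonzero integer $n$ we have
\begin{equation*}
K_{(N)}=K\big(g_{(0,1/N)}^{12Nn}(\theta)\big).
\end{equation*}
For $n>0$ this generator is a real algebraic integer whose minimal
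polynomial over $K$ lies in $\mathbb{Z}[X]$. It is a unit if $N$ is
divisible by two distinct primes.
\end{theorem}
\begin{proof}
Put $x=g(C_0)^n$. By Proposition \ref{reciprocity} it lies in
$K_{(N)}$ and $x^{\sigma(C)}=g(C)^n$. By Lemma \ref{smallest} we have
$|x^{\sigma(C)}|\neq|x|$ whenever $C\neq C_0$. So no nontrivial
element of $\mathrm{Gal}(K_{(N)}/K)$ fixes $x$, and $K(x)=K_{(N)}$.
\par
The other assertions are classical (\cite[Chapter 2, \S2]{K-L}), and
we recall the argument. Let $n>0$ and $\zeta_N=e^{2\pi i/N}$, and let
$v=(r_1,r_2)\in[0,1)^2$ run over the elements of exact order $N$ in
$\mathbb{Q}^2/\mathbb{Z}^2$. By (\ref{product}), each $g_v^{12N}$ is a
Laurent series in $q^{1/N}$ over $\mathbb{Z}[\zeta_N]$. The
coefficients of $\prod_v(X-g_v^{12N})$ are holomorphic on
$\mathfrak{H}$ and $\mathrm{SL}_2(\mathbb{Z})$-invariant by
Proposition \ref{transformation}(i). They are thus polynomials in $j$,
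and they lie in $\mathbb{Z}[\zeta_N][j]$ because
$j\in q^{-1}+\mathbb{Z}[[q]]$. As $j(\theta)$ is an algebraic integer
(\cite[Chapter 5, Theorem 4]{Lang}), so is $x$.
\par
Up to a root of unity, the leading coefficient of $g_v^{12N}$ is $1$
if $r_1\neq0$, and $(1-e^{2\pi ir_2})^{12N}$ if $r_1=0$. In the latter
case $e^{2\pi ir_2}$ is a primitive $N$-th root of unity. When $N$ is
not a prime power, all these coefficients are therefore units of
$\mathbb{Z}[\zeta_N]$. The same argument then applies to the functions
$g_v^{-12N}$ and shows that $x$ is a unit.
\par
Finally, $e^{2\pi i\theta}$ is real, so $x$ is real by (\ref{sine}).
Its minimal polynomial over $K$ lies in $\mathcal{O}_K[X]$ and is
fixed by complex conjugation, hence lies in $\mathbb{Z}[X]$.
\end{proof}

\begin{remark}\label{twofields}
Lemma \ref{smallest}, and with it Theorem \ref{main}, also holds for
$d_K=-3$ and $-4$. In these fields a class $C\neq C_0$ contains a
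principal integral ideal. For any generator $\alpha=r\theta+s$ of this
ideal, the basis $(N\theta/\alpha,N/\alpha)$ yields Lemma
\ref{reduction} with $\tau=\theta$, $a=1$ and this pair $(r,s)$. The
proof of Lemma \ref{smallest} used $d_K\leq-7$ only in Case 2, and if
$r\not\equiv0,\pm1\pmod N$ we still have
$\kappa\geq(\sqrt3/2)\sqrt2>6/5$ there. So we may suppose that
$r\equiv\pm1\pmod N$ for every generator $\alpha$.
\begin{itemize}
\item[(i)] Let $d_K=-3$. The coefficients of $\theta$ in $\alpha$,
$\theta\alpha$, $\theta^2\alpha$ are $r$, $s-r$, $-s$. Each is
congruent to $\pm1$ and their sum is $0$, which forces $N=3$ and
$r\equiv-s\pmod3$. Then $\alpha\equiv r(\theta-1)\pmod3$ is not prime
to $3$, a contradiction.
\item[(ii)] Let $d_K=-4$. Considering $-\alpha$ and $i\alpha$, we may
take $r\equiv1$ and $s\equiv\pm1\pmod N$. Then
$w=e^{2\pi i(i+s)/N}$ is not a positive real number, so $|1-w|>1-|w|$
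and (\ref{inversion}) is strict. It reads
$|g_{(1/N,s/N)}(i)|>|g_{(0,1/N)}(i)|$, as required.
\end{itemize}
\end{remark}

\begin{remark}
Any nonzero power of $g_{(0,1/N)}(\theta)$ which belongs to $K_{(N)}$
generates it over $K$, since its $12N$-th power does. This covers the
smaller exponent $12N/\gcd(6,N)$ of \cite[Remark 3.7]{J-K-S2}.
\end{remark}

We end with one of the pairs $(N,d_K)$ that are left to numerical
verification in \cite{J-K-S2}.

\begin{example}
Take $K=\mathbb{Q}(\sqrt{-2})$ and $N=2$, so that $\theta=\sqrt{-2}$
and $j(\theta)=8000$. By (\ref{sine}), $g_{(0,1/2)}^{12}$ is the
$24$-th power of Weber's function $\mathfrak{f}_2$. Its value at
$\theta$ lies between $0$ and $1$, and by \cite[\S12]{Cox} it is a
root of
\begin{equation*}
(X+16)^3-8000X=(X-64)(X^2+112X-64).
\end{equation*}
Hence it equals $40\sqrt2-56=8(\sqrt2-1)^3$. Thus
$g(C_0)=64(\sqrt2-1)^6$, and Theorem \ref{main} gives
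$K_{(2)}=K(\sqrt2)$. For the class $C\neq C_0$ we find
$|g(C)/g(C_0)|^{1/24}=(1+\sqrt2)^{1/2}=1.55\ldots$, while the proof of
Lemma \ref{smallest} gives the lower bound
$(95/99)\sqrt2=1.35\ldots$.
\end{example}

\end{document}
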